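\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cMbar}{\overline{\mathcal{M}}}
\newcommand{\Aut}{\mathrm{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Cross-ratios and supersingular curves of genus four]
{Cross-ratios and automorphisms of supersingular curves of genus four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
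We give a short proof of Dragutinovi\'c's theorem that, in every odd
characteristic, the generic curve of each component of the supersingular
locus of $\cM_4$ has no non-trivial automorphism. Apart from standard facts
on curves and abelian varieties, it uses only the Li--Oort dimension formula
and the description of supersingular abelian threefolds by ruled surfaces.
The main step concerns hyperelliptic curves: on such a ruled surface, the
cross-ratios of Weierstrass points would define maps to $\PP^1$, and
intersection numbers force these maps to be constant.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and put $k=\overline{\F}_p$. An abelian variety in
characteristic $p$ is \textit{supersingular} if it is geometrically isogenous
to a power of a supersingular elliptic curve, and a stable curve $C$ is
supersingular if its Jacobian $\cJ_C$ is such an abelian variety. We write
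$\cA_g$ and $\cM_g$ for the coarse moduli spaces over $k$ of principally
polarized abelian varieties of dimension $g$ and of smooth curves of genus
$g$. Their supersingular loci are denoted by $\cS_g$ and $\cM_g^{ss}$. All
automorphism groups are taken over algebraically closed fields.

Oort conjectured that the generic automorphism group on each component of
$\cS_g$ is $\{\pm1\}$ for $g\geq2$, and he asked whether there are
supersingular curves without non-trivial automorphisms
\cite[Problem~4]{emo}. For odd $p$, the conjecture has been proved by
Viehmann \cite{viehmann} and by Karemaker and Yu \cite{ky}. For curves of
genus four, Dragutinovi\'c obtained the following result, of which we give a
simpler proof.

\begin{thm}[{\cite[Theorem 1.3]{dr}}]\label{thm:main}
Let $p>2$, and let $C$ be the geometric generic curve of an irreducible
component of $\cM_4^{ss}$. Then $\Aut(C)=\{1\}$.
\end{thm}

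As noted in \cite{dr}, this answers Oort's question in genus four for odd $p$.

\begin{cor}
If $p>2$, then some curve in $\cM_4^{ss}(k)$ has no non-trivial automorphism.
\end{cor}

\begin{proof}
The locus $\cM_4^{ss}$ is non-empty by \cite{khs} or \cite{pries}, and having
no non-trivial automorphism is an open condition.
\end{proof}

We keep the strategy of \cite{dr}. Each component of $\cM_4^{ss}$ has
dimension at least $3$, so it suffices to show that supersingular curves with
an automorphism of prime order depend on at most $2$ parameters. In
\cite{dr}, this bound is assembled from six ingredients: a dimension estimate
of Achter, Glass, and Pries \cite{agp}, the monodromy of cyclic trigonal
curves \cite{ap_tri}, the $p$-rank strata of Artin--Schreier curves
\cite{pz}, the $p$-rank $0$ locus of bielliptic curves, the Ekedahl--Oort
strata of $\cA_4$, and the theorems of Oort \cite[Theorem~1.12]{oort_hyp} and
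Achter and Pries \cite[Corollary~3.16]{ap} on hyperelliptic curves.

More recently, Shimada and Takamatsu \cite{st1,st2} used affine
Deligne--Lusztig varieties to show that, for $p\geq5$, the locus in $\cS_4$
with automorphisms other than $\pm1$ has dimension $2$. This gives the
required bound for non-hyperelliptic curves when $p\geq 5$. It does not
detect the hyperelliptic involution, and for $p=3$ the same locus has
dimension $3$ by \cite[Theorem~B]{st2}.

Our proof uses none of these results. Its inputs are stated in
Section~\ref{sec:pre}, the bound is proved in Section~\ref{sec:loci}, and the
theorem is deduced in Section~\ref{sec:proof}. Each non-hyperelliptic case is
settled by one degeneration, one isogeny, or an explicit equation. The
hyperelliptic case rests on the following observation. A component of $\cS_3$
is the image of a ruled surface under a map that contracts a curve, and the
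$2$-torsion is constant over this surface. If the component were
hyperelliptic, then the cross-ratios of the Weierstrass points would give
maps from the surface to $\PP^1$ that contract the same curve. All such maps
are constant.

The hyperelliptic bounds that we recover are those of Oort and of Achter and
Pries, and our passage from genus $3$ to higher genus follows the
degeneration argument of \cite{ap}. As we recall it, Oort's proof in genus
$3$ also uses the ruled surfaces, through a local study at the image of the
contracted curve; see \cite{pieper} for a later study of tangent spaces in
this setting. We have not seen the cross-ratio argument elsewhere. The
isogeny in Lemma~\ref{lem:positive} is classical. It appears for double
covers of genus $2$ curves in \cite{dr} and in general in
\cite[Lemma~2.3]{st2}, and the resulting bound is a special case of
\cite[Proposition~3.1]{st2}.

\section{Supersingular loci in characteristic $p>2$}\label{sec:pre}

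From here on, $p$ is odd and $K$ is an algebraically closed field containing
$k$. If $X$ is a smooth curve or a principally polarized abelian variety
(p.p.a.v.) over $K$, let $\delta(X)$ be the dimension of the closure of its
moduli point in $\cM_g$ or $\cA_g$. Equivalently, $\delta(X)$ is the least
transcendence degree over $k$ of an algebraically closed subfield of $K$ over
which $X$ can be defined.

We use Torelli's theorem in the following form \cite[Theorem~12.1]{milne}:
for smooth curves of genus at least $2$ over $K$, every isomorphism of
polarized Jacobians is, up to sign, induced by an isomorphism of curves. In
particular, $\delta(C)=\delta(\cJ_C)$. Recall also that $\cS_g$ is projective
\cite{oort_sub}. Hence the supersingular curves form a closed subset of
$\cMbar_g$, and all of them are of compact type.

The next theorem collects the structural results that we need. Part (b) goes
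back to Katsura and Oort \cite{ko}; see also \cite[Section~2.3]{pieper}.

\begin{thm}[{\cite[Theorem 4.9 and Section 9.4]{lo}}]\label{thm:lo}
\leavevmode
\begin{enumerate}
\item[(a)] Every component of $\cS_g$ has dimension $\lfloor g^2/4\rfloor$.
\item[(b)] Let $X$ be a component of $\cS_3$. There exist a $\PP^1$-bundle
$P$ over a smooth projective curve, a principally polarized abelian scheme
$\cY\to P$, and an isogeny $E^3\times P\to\cY$ of $p$-power degree, with $E$
a supersingular elliptic curve over $k$, such that the moduli map
$\varphi:P\to\cA_3$ has image $X$ and contracts a section $T\subset P$ to a
point.
\end{enumerate}
\end{thm}

We draw one consequence from each part. The first is the dimension count used
in \cite{pries} and \cite{dr}.

\begin{lem}\label{lem:lower}
Every component of $\cM_4^{ss}$ has dimension at least $3$.
\end{lem}

\begin{proof}
After adding a level $4$ structure, the Torelli map goes from a variety of
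dimension $9$ to a smooth variety of dimension $10$. The supersingular locus
has pure codimension $6$ in the target, so each component of its preimage has
codimension at most $6$.
\end{proof}

\begin{lem}\label{lem:cone}
With $P$ and $T$ as in Theorem~\ref{thm:lo}(b), every morphism
$\rho:P\to\PP^1$ that is constant on $T$ is constant.
\end{lem}

\begin{proof}
Let $H$ be the pullback under $\varphi$ of an ample class on the surface $X$,
and let $F=\rho^*\cO(1)$. Then
\[
H\cdot T=F\cdot T=0,\qquad H^2>0,\qquad F^2=0.
\]
Since $P$ has Picard number $2$, the rational numerical classes orthogonal to
$T$ form a line. Thus $F\equiv cH$ for some $c\in\Q$, and $F^2=0$ gives
$c=0$. So $F$ is numerically trivial, and $\rho$ is constant.
\end{proof}

\section{Curves with automorphisms and their quotients}\label{sec:loci}

Let $C$ be a smooth supersingular curve of genus $4$ over $K$, with an
automorphism $\gamma$ of prime order $l$. Let
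$\pi:C\to D=C/\langle\gamma\rangle$ be the quotient map, let $h$ be the genus
of $D$, and let $n$ be the number of branch points. In this section, we show
that $\delta(C)\leq2$.

\subsection{Tame cyclic covers of the projective line}\label{sec:line}

Suppose that $l\neq p$. A $\Z/l\Z$-cover of $\PP^1$ with $n$ branch points
has an equation
\[
y^l=\prod_{i=1}^n(x-a_i)^{e_i},\qquad 0<e_i<l,\qquad
\sum_{i=1}^n e_i\equiv0 \pmod l .
\]
Fix the exponents $e=(e_i)$, and regard $w=(a_1,\ldots,a_n)$ as a point of
$\cM_{0,n}$.

The space $\cMbar_{0,n}$ of stable $n$-pointed rational curves is a smooth
irreducible projective variety of dimension $n-3$; see \cite{keel}. Its
boundary is the union of the divisors
\[
\Delta_I\cong\cMbar_{0,|I|+1}\times\cMbar_{0,n-|I|+1},\qquad
I\subset\{1,\ldots,n\},\quad 2\leq|I|\leq n-2,
\]
along which a node separates the points labeled by $I$ from the others. The
cover above extends to an admissible cover $C_w$ for every
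$w\in\cMbar_{0,n}$, and passing to the stable model defines a morphism from
$\cMbar_{0,n}$ to the coarse moduli space of stable curves \cite{acv}.
Therefore
\[
Z(l,e)=\{w\in\cMbar_{0,n}: C_w\text{ is supersingular}\}
\]
is closed, and $\delta(C_w)\leq\dim Z(l,e)$ whenever $C_w$ is smooth and
supersingular.

For $w\in\Delta_I$, the cover is branched at the corresponding node exactly
when $\sum_{i\in I}e_i\not\equiv0\pmod l$. The preimages of the two sides of
the node are connected, since each contains a totally ramified point. If the
node is not a branch point, then they meet in $l$ points, so $C_w$ is not of
compact type. Hence
\begin{equation}\label{eqn:avoid}
Z(l,e)\cap\Delta_I=\varnothing\qquad\text{if}\quad
\sum_{i\in I}e_i\equiv0\pmod l .
\end{equation}

\begin{lem}\label{lem:odd}
If $l\notin\{2,p\}$ and $h=0$, then $\delta(C)\leq2$.
\end{lem}

\begin{proof}
The Riemann--Hurwitz formula reads $(n-2)(l-1)=8$, so $(l,n)$ is $(5,4)$ or
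$(3,6)$. In the first case, $\delta(C)\leq\dim\cMbar_{0,4}=1$. In the second
case, three of the six exponents are equal, so their sum is divisible by $3$.
By \eqref{eqn:avoid}, $Z(3,e)$ is then a proper closed subset of the
irreducible threefold $\cMbar_{0,6}$.
\end{proof}

\subsection{Double covers of the projective line}\label{sec:hyp}

For $g\geq1$, write $Z_g\subset\cMbar_{0,2g+2}$ for the locus
$Z(2,(1,\ldots,1))$ with its reduced structure. By \eqref{eqn:avoid}, it
meets $\Delta_I$ only if $|I|$ is odd. If $|I|=2i+1$, then the cover is a
union of double covers of genera $i$ and $g-i$ that meet in one point, so as
sets
\begin{equation}\label{eqn:boundary}
Z_g\cap\Delta_I=Z_i\times Z_{g-i}.
\end{equation}

Let $w\in Z_g$. Since all nodes are branch points, each component of $C_w$ is
the double cover of a line branched exactly at the marked points and nodes on
that line. There are at least three of these, so the component has positive
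genus. The Jacobians of the components are thus the indecomposable factors of
the p.p.a.v.\ $\cJ_{C_w}$. They determine the components, and each component
determines its branch locus up to projective equivalence. This leaves
finitely many possibilities for $w$. As $Z_g$ is projective, it follows that
\[
\tau:Z_g\to\cS_g,\qquad w\mapsto\cJ_{C_w},
\]
is a finite morphism. In particular, $\dim Z_1=0$ and $\dim Z_2\leq1$.

\begin{lem}\label{lem:genus3}
We have $\dim Z_3\leq1$.
\end{lem}

\begin{proof}
Otherwise, $\tau(Z_3)$ contains a component $X$ of the surface $\cS_3$. Take
$P$, $T$, $\cY$, and $\varphi$ as in Theorem~\ref{thm:lo}(b), and put
$L=k(P)$. There is a point $w\in Z_3(\bar L)$ with
$\cJ_{C_w}\cong\cY_{\bar L}$. By \eqref{eqn:boundary}, the boundary of $Z_3$
has dimension at most $1$, so $w$ lies in $\cM_{0,8}(\bar L)$. Let
$Q_1,\ldots,Q_8$ be the Weierstrass points of $C_w$, in the order given by
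$w$.

We first show that every $\sigma\in\Aut(\bar L/L)$ fixes $w$. Since $p$ is
odd, the isogeny $E^3\times P\to\cY$ is an isomorphism on $2$-torsion, so all
$2$-torsion points of $\cY_L$ are $L$-rational. The polarized isomorphism
\[
\cJ_{C_w}\cong\cY_{\bar L}\cong\cJ_{C_{\sigma w}},
\]
whose second half is obtained by conjugating the first by $\sigma$, therefore
sends the $2$-torsion class $[Q_i-Q_j]$ to $[\sigma Q_i-\sigma Q_j]$. Up to
sign, it is induced by an isomorphism $\psi:C_w\to C_{\sigma w}$. Different
unordered pairs of Weierstrass points give different classes, so
\[
\{\psi Q_i,\psi Q_j\}=\{\sigma Q_i,\sigma Q_j\}\qquad\text{for all }i\neq j.
\]
It follows that $\psi Q_i=\sigma Q_i$ for all $i$. Now $\psi$ descends to an
isomorphism of the two marked lines, which means that $\sigma w=w$.

The cross-ratios of the marked points are coordinates on $\cM_{0,8}$, and we
have just shown that their values at $w$ are purely inseparable over $L$.
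Choose a power $q$ of $p$ such that their $q$-th powers lie in $L$. Note that
$Z_3$, $\cS_3$, and $\tau$ are defined over $\F_p$, and let $\Phi$ denote the
Frobenius $k$-morphism that raises coordinates to the $q$-th power. Then
$\Phi(w)\in Z_3(L)$ is a rational map $u:P\dashrightarrow Z_3$ with
\[
\tau\circ u=\Phi\circ\varphi .
\]
Since $\tau$ is finite and $P$ is normal, $u$ is a morphism. Since $\tau$ is
finite and $\varphi$ contracts $T$, so does $u$.

Each cross-ratio extends to a morphism $r:\cMbar_{0,8}\to\cMbar_{0,4}=\PP^1$,
namely a forgetful map. By Lemma~\ref{lem:cone}, every $r\circ u$ is
constant. Hence $u$ is constant, which is absurd because the image of
$\tau\circ u$ is a surface.
\end{proof}

\begin{lem}\label{lem:hyp}
We have $\dim Z_g\leq g-2$ for all $g\geq3$. In particular, if $l=2$ and
$h=0$, then $\delta(C)\leq2$.
\end{lem}

\begin{proof}
We use induction, starting from Lemma~\ref{lem:genus3}. Let $g\geq4$, and
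suppose that $Z_g$ has a component $W$ of dimension at least $g-1$.

The strata of $\cMbar_{0,2g+2}$ with fixed dual tree are products of spaces
$\cM_{0,m}$, so they are affine. A closed irreducible subvariety $V$ of
positive dimension is therefore not contained in the stratum of its generic
point, and it meets some $\Delta_I$ that does not contain it. A component of
$V\cap\Delta_I$ has dimension $\dim V-1$, and its generic curve has more
nodes than that of $V$.

Applying this $g-1$ times, we find $w\in W$ such that $C_w$ has at least $g$
components. Their genera are positive and add up to $g$, so they all equal
$1$. A leaf of the dual tree of $w$ then carries exactly three marked points.
Thus $W$ meets a divisor $\Delta_I$ with $|I|=3$, and \eqref{eqn:boundary}
yields the contradiction
\[
g-2\leq\dim(W\cap\Delta_I)\leq\dim Z_1+\dim Z_{g-1}\leq g-3.\qedhere
\]
\end{proof}

\subsection{Tame covers of curves of positive genus}\label{sec:positive}

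Here we count the parameters of the Jacobian.

\begin{lem}\label{lem:positive}
If $l\neq p$ and $h>0$, then $\delta(C)\leq2$.
\end{lem}

\begin{proof}
By Riemann--Hurwitz, $h\in\{1,2\}$. The endomorphism
$N=1+\gamma+\cdots+\gamma^{l-1}=\pi^*\pi_*$ of $\cJ_C$ is fixed by the Rosati
involution and satisfies $N(l-N)=0$. Hence the abelian subvarieties
\[
B_1=N(\cJ_C)\qquad\text{and}\qquad B_2=(l-N)(\cJ_C)
\]
are orthogonal for the principal polarization. The addition map
$B_1\times B_2\to\cJ_C$ and the map $(N,l-N):\cJ_C\to B_1\times B_2$ compose
to multiplication by $l$ in either order, so both are isogenies of $l$-power
degree. It follows that $B_1$ and $B_2$ are supersingular, of dimensions $h$
and $4-h$, and that their induced polarizations have $l$-power degree.

Dividing $B_i$ by a maximal isotropic subgroup of the kernel of its
polarization gives a p.p.a.v.\ $A_i$; see \cite[\S23]{mumford}. By
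Theorem~\ref{thm:lo}(a), $A_1$ and $A_2$ are both defined over an
algebraically closed field $K_0\subseteq K$ whose transcendence degree over
$k$ is at most
\[
\left\lfloor h^2/4\right\rfloor+\left\lfloor(4-h)^2/4\right\rfloor=2 .
\]
Now $\cJ_C$ is the quotient of $A_1\times A_2$ by a subgroup of $l$-power
order. As $l\neq p$, this subgroup is defined over $K_0$, and so is $\cJ_C$.
The polarization of $\cJ_C$ is also defined over $K_0$, because abelian
varieties over an algebraically closed field acquire no new homomorphisms
under field extension. Therefore $\delta(C)=\delta(\cJ_C)\leq2$.
\end{proof}

\subsection{Cyclic covers of degree $p$}\label{sec:wild}

In the remaining case, Artin--Schreier theory
\cite[Section~3.7]{stichtenoth} provides an equation for $C$.

\begin{lem}\label{lem:wild}
If $l=p$, then $\delta(C)\leq2$.
\end{lem}

\begin{proof}
The $p$-ranks $f_C$ and $f_D$ are both $0$. The Deuring--Shafarevich formula
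\cite{subrao},
\[
f_C-1=p(f_D-1)+n(p-1),
\]
shows that there is a single branch point $b$. Let $m\geq1$ be the
ramification jump at $b$. The Riemann--Hurwitz formula
$6=p(2h-2)+(m+1)(p-1)$ can be written as $8=2ph+(m-1)(p-1)$, so
\[
(p,h,m)\in\{(5,0,3),\ (3,0,5),\ (3,1,2)\}.
\]

Let $R$ be the coordinate ring of the affine curve $D\setminus\{b\}$. The
cover is \'etale over this curve, so it has an equation $z^p-z=f$ with
$f\in R$. We may change $f$ by $v^p-v$ for any $v\in R$, and in particular by
any constant. Choose $f$ so that its pole order $d$ at $b$ is minimal. If
$p\nmid d$, then $d=m$. If $p\mid d$, then by minimality no element of $R$
has pole order $d/p$, which forces $h=1$ and $d=p=3$.

If $h=0$, then $f$ is a polynomial in $x$ of degree $m$. As $p\nmid m$, an
affine change of $x$ makes it monic with no term in $x^{m-1}$. When $p=3$, we
can also replace a term $cx^3$ by $c^{1/3}x$. Thus $C$ is given by
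\[
z^5-z=x^3+\alpha x\qquad\text{or}\qquad z^3-z=x^5+\alpha x^2+\beta x .
\]
If $h=1$, then $(D,b)$ is a supersingular elliptic curve, so it has a
Weierstrass equation over $k$, with coordinates $x$ and $y$. Since $d\leq3$,
the cover is given by
\[
z^3-z=\alpha x+\beta y .
\]
In each case, $C$ is defined over a field generated over $k$ by at most two
elements.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $C$ be the geometric generic curve of a component $\Gamma$ of
$\cM_4^{ss}$. By Lemma~\ref{lem:lower}, we have $\delta(C)=\dim\Gamma\geq3$.
If the finite group $\Aut(C)$ is non-trivial, then it has an element of prime
order $l$. Let $h$ be the genus of the quotient of $C$ by this element. There
are four possibilities.
\begin{enumerate}
\item If $l=p$, then Lemma~\ref{lem:wild} applies.
\item If $l\neq p$ and $h>0$, then Lemma~\ref{lem:positive} applies.
\item If $l\notin\{2,p\}$ and $h=0$, then Lemma~\ref{lem:odd} applies.
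\item If $l=2$ and $h=0$, then Lemma~\ref{lem:hyp} applies.
\end{enumerate}
Each of them gives $\delta(C)\leq2$, a contradiction. Hence
$\Aut(C)=\{1\}$. \qed

\begin{rem}
When $p=2$, involutions are wild. Sections~\ref{sec:hyp}
and~\ref{sec:positive} then do not apply to them, and the list of triples in
Lemma~\ref{lem:wild} gains new entries. The theorem itself fails in that
characteristic, by an example of Faber reported in \cite[Remark~4.1]{dr}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{acv} D.~Abramovich, A.~Corti, and A.~Vistoli, \emph{Twisted bundles
and admissible covers}, Comm. Algebra \textbf{31} (2003).

\bibitem{agp} J.~Achter, D.~Glass, and R.~Pries, \emph{Curves of given
$p$-rank with trivial automorphism group}, Michigan Math. J. \textbf{56}
(2008).

\bibitem{ap_tri} J.~Achter and R.~Pries, \emph{The integral monodromy of
hyperelliptic and trielliptic curves}, Math. Ann. \textbf{338} (2007).

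\bibitem{ap} J.~Achter and R.~Pries, \emph{The $p$-rank strata of the moduli
space of hyperelliptic curves}, Adv. Math. \textbf{227} (2011).

\bibitem{dr} D.~Dragutinovi\'c, \emph{Oort's conjecture and automorphisms of
supersingular curves of genus four}, arXiv:2405.01282.

\bibitem{emo} S.~J.~Edixhoven, B.~Moonen, and F.~Oort (eds.), \emph{Open
problems in algebraic geometry}, Bull. Sci. Math. \textbf{125} (2001).

\bibitem{ky} V.~Karemaker and C.-F.~Yu, \emph{Oort's conjecture on
supersingular abelian varieties in odd characteristic}, arXiv:2608.16405.

\bibitem{ko} T.~Katsura and F.~Oort, \emph{Supersingular abelian varieties of
dimension two or three and class numbers}, Algebraic geometry (Sendai, 1985),
Adv. Stud. Pure Math. \textbf{10}, 1987.

\bibitem{keel} S.~Keel, \emph{Intersection theory of moduli space of stable
$n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330}
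(1992).

\bibitem{khs} M.~Kudo, S.~Harashita, and H.~Senda, \emph{The existence of
supersingular curves of genus $4$ in arbitrary characteristic}, Res. Number
Theory \textbf{6} (2020).

\bibitem{lo} K.-Z.~Li and F.~Oort, \emph{Moduli of supersingular abelian
varieties}, Lecture Notes in Math. \textbf{1680}, Springer, 1998.

\bibitem{milne} J.~S.~Milne, \emph{Jacobian varieties}, Arithmetic geometry
(Storrs, 1984), Springer, 1986.

\bibitem{mumford} D.~Mumford, \emph{Abelian varieties}, Oxford University
Press, 1970.

\bibitem{oort_sub} F.~Oort, \emph{Subvarieties of moduli spaces}, Invent.
Math. \textbf{24} (1974).

\bibitem{oort_hyp} F.~Oort, \emph{Hyperelliptic supersingular curves},
Arithmetic algebraic geometry (Texel, 1989), Progr. Math. \textbf{89},
Birkh\"auser, 1991.

\bibitem{pieper} A.~Pieper, \emph{On the non-transversality of the
hyperelliptic locus and the supersingular locus for $g=3$}, arXiv:2308.03534.

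\bibitem{pries} R.~Pries, \emph{Some cases of Oort's conjecture about Newton
polygons of curves}, Nagoya Math. J. (2024), doi:10.1017/nmj.2024.23.

\bibitem{pz} R.~Pries and H.~J.~Zhu, \emph{The $p$-rank stratification of
Artin--Schreier curves}, Ann. Inst. Fourier \textbf{62} (2012).

\bibitem{st1} R.~Shimada and T.~Takamatsu, \emph{Some generalizations of
Oort's conjecture}, arXiv:2609.03188.

\bibitem{st2} R.~Shimada and T.~Takamatsu, \emph{Beyond Oort's conjecture I:
Dimension of moduli of abelian varieties with extra automorphisms},
arXiv:2612.24293.

\bibitem{stichtenoth} H.~Stichtenoth, \emph{Algebraic function fields and
codes}, 2nd ed., Grad. Texts in Math. \textbf{254}, Springer, 2009.

\bibitem{subrao} D.~Subrao, \emph{The $p$-rank of Artin--Schreier curves},
Manuscripta Math. \textbf{16} (1975).

\bibitem{viehmann} E.~Viehmann, \emph{Oort's conjecture on automorphisms of
generic supersingular abelian varieties}, arXiv:2603.06033.

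\end{thebibliography}

\end{document}
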